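\documentclass{amsart}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cori}[thm]{Corollary}

\begin{document}
\title{Boundary scattering of hyperbolic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof that an $SU(2)$ hyperbolic monopole of any
    given mass is determined by its $U(1)$ connection on the sphere
    at infinity.  The gauge transformation is constructed directly,
    without the theory of spectral curves.
\end{abstract}

\maketitle

\section{Introduction}
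Holography, as it appears in the AdS/CFT correspondence
\cite{MalLar,WitAnt}, is the idea that fields on a negatively curved
space can be recovered from what they leave on its conformal boundary.
Monopoles on hyperbolic space $\bbH^3$ give a non-linear example in
which this is a theorem.  The purpose of this paper is to prove that
theorem in a few pages.

Hyperbolic monopoles were introduced by Atiyah \cite{AtiMag}.  Braam
and Austin \cite{BAuBou} showed, using discrete Nahm equations, that a
monopole of half-integer mass is determined by its boundary value.
Norbury \cite{NorBou} extended this to all positive masses by means of
an algebra of $n$-point functions.  Murray, Norbury and Singer
\cite{MNSHyp} then removed the algebra, and theirs is the simplest
earlier proof known to us.  Both proofs for general mass go from the
boundary value only as far as the spectral curve.  To reach the
monopole they call on the twistor theory of Murray and Singer
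\cite{MSiSpe}, which identifies the bundles of decaying solutions with
non-algebraic line bundles, trivialises a further line bundle over the
spectral curve, and recovers the monopole from these data.  We will
need none of those results.

We begin with the definitions.  A {\em monopole of mass} $m>0$
consists of an $SU(2)$ connection $A$ on $E=\bbH^3\times\bbC^2$ and a
Higgs field $\Phi:\bbH^3\to{\bf su}(2)$ such that
\[ d_A\Phi=*F_A,\qquad F_A\in L^2,\qquad \|\Phi\|\to m
   \ \text{ at infinity}.\]
Here $\pm\|\Phi\|$ are the eigenvalues of $i\Phi$.  A monopole has a
limit on the sphere at infinity $S^2_\infty$ in the following sense.
There is a gauge, and a number $0<\epsilon\leq 1$, such that in
geodesic polar coordinates
\begin{equation} \label{eq:asym}
    \Phi=\Phi_\infty+O(e^{-\epsilon r}),\qquad
    A=A_\infty+O(e^{-\epsilon r}),\qquad d_{A_\infty}\Phi_\infty=0.
\end{equation}
Here $(A_\infty,\Phi_\infty)$ is a smooth pair on $S^2_\infty$, and
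the estimate on $A$ applies to its radial and angular coordinate
components.  This comes from the work of Sibner and Sibner
\cite{SSiCla} and R{\aa}de \cite{RadSin}.  It is stated in
\cite[Section 3]{NorAsy}, in gauges that make $\Phi_\infty$ constant.
It defines the boundary value, here as in \cite{NorBou,MNSHyp}, and it
is the only fact about monopoles that the proof quotes.  We always
work in such a gauge.

Put
\[ \Theta=m+i\Phi,\qquad L=\ker(m+i\Phi_\infty).\]
Then $L$ is a Hermitian line bundle over $S^2_\infty$ preserved by
$A_\infty$.  This bundle with its $U(1)$ connection is the {\em
boundary value}, or holographic image, of the monopole.

Our tool is Hitchin's scattering equation \cite{HitMon}, shifted by
the mass:
\begin{equation} \label{eq:scat}
    (\partial_t^A-\Theta)\sigma=0 .
\end{equation}
Here $t$ is arc length along the geodesic from $w\in S^2_\infty$ to
$z\in S^2_\infty$.  Let $\cE_{w,z}$ be the two-dimensional space of
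solutions.  Each $v\in L_z$ is the limit as $t\to\infty$ of exactly
one solution $\alpha v$.  The component of any solution $\sigma$ along
$L_w$ has a limit $\beta\sigma$ as $t\to-\infty$.  We call the
composition $\Psi=\beta\alpha$ of
\begin{equation} \label{eq:fact}
    L_z\stackrel{\alpha}{\longrightarrow}\cE_{w,z}
    \stackrel{\beta}{\longrightarrow}L_w
\end{equation}
the {\em scattering map}.  It is holomorphic in $(\bar w,z)$ and tends
to the identity as $w\to z$, which gives the first result.

\begin{thm} \label{th:scat}
    An isomorphism between the boundary values of two monopoles
    identifies their scattering maps.
\end{thm}

Two monopoles with the same boundary value thus give two
factorisations $\beta\alpha=\beta'\alpha'$ of one map.  Where
$\Psi\neq0$ these are related by
$\alpha'\Psi^{-1}\beta:\cE\to\cE'$.  When the masses agree, the
obstruction to cancelling the poles of this homomorphism lies in
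$H^1(\bbC\bbP^1\times\bbC\bbP^1,\cO(-k,-k))$, where $-k$ is the degree
of $L$.  This group is zero, and Liouville's theorem turns the
corrected homomorphism into a gauge transformation.

\begin{thm} \label{th:gauge}
    Two monopoles of the same mass are gauge equivalent if some
    isomorphism between their boundary values identifies their
    scattering maps.
\end{thm}

\begin{cori} \label{th:main}
    For every real $m>0$, a monopole of mass $m$ is determined up to
    gauge equivalence by its boundary value.
\end{cori}

The mass has to be specified, since the boundary value of a charge one
monopole does not detect it.  We return to this in the conclusion.

Several of the ingredients are borrowed.  The holomorphic bundle $\cE$
is a twist of the one in \cite{HitMon,AtiMag,MSiSpe}.  The map $\Psi$
is the pairing of decaying solutions from which \cite{NorBou} builds
its $n$-point functions, and its limit as $w\to z$ and the
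monotonicity (\ref{eq:mono}) are found there.  Theorem~\ref{th:scat}
is in substance the observation of \cite{MNSHyp} that this pairing
analytically continues the Hermitian metric of $L$.  The shift in
(\ref{eq:scat}) lets us prove it using only $L$ itself.  We construct
$\alpha$ by Cook's method \cite{CooCon}, and the final use of
Liouville's theorem goes back to Ward \cite{WarSel}.  The step we
believe to be new is the comparison of factorisations in
Proposition~\ref{th:glue}, which takes the place of reconstruction
from the spectral curve.

\section{The scattering map} \label{sec:scat}
Give $S^2_\infty$ the complex structure of its boundary orientation.
Let $Q\cong\bbC\bbP^1\times\bbC\bbP^1$ be the space of pairs $(w,z)$
of points of $S^2_\infty$, with $\bar w$ and $z$ as holomorphic
coordinates, and let $\Delta=\{w=z\}$.  Then $Z=Q-\Delta$ is the space
of oriented geodesics.  The unit tangent bundle $\gamma:M\to\bbH^3$
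also fibres over $Z$.  It carries a 1-form $\theta$, equal to
$\langle T,d\gamma\rangle$ at the unit vector $T$, and a complex
distribution $\cD=\ker dz\cap\ker d\bar w$.  Both are invariant under
orientation-preserving isometries.

For calculations we use upper half-space coordinates $(\zeta,y)$,
where $\zeta=x_1+ix_2$ is holomorphic on $S^2_\infty$, so that
$(\partial_{x_1},\partial_y,\partial_{x_2})$ is positively oriented.
Any given $w$ and $z$ may be assumed finite.  The unit speed geodesic
from $w$ to $z$ is
\begin{equation} \label{eq:geod}
    \zeta=\frac{e^tz+e^{-t}w}{2\cosh t},\qquad
    y=\frac{|z-w|}{2\cosh t}.
\end{equation}
In the resulting coordinates $(w,z,t)$ on $M$, the distribution $\cD$
is spanned by $\partial_t,\partial_{\bar z},\partial_w$, and
differentiating (\ref{eq:geod}) gives
\[ \theta=\frac{\re(\overline{\partial_t\zeta}\,d\zeta)
   +\partial_ty\,dy}{y^2}=dt+\re\frac{dz+dw}{z-w}.\]
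On $\gamma^*E$ define the connection
\[ D=d_A-\Theta\,\theta,\]
so that (\ref{eq:scat}) reads $D_t\sigma=0$.

\begin{lemma} \label{th:flat}
    The operators $D_t$, $D_{\bar z}$ and $D_w$ commute.
\end{lemma}
\begin{proof}
    We must show that the curvature
    $F_A-i\,d_A\Phi\wedge\theta-\Theta\,d\theta$ vanishes on $\cD$.
    The last term does, since
    $d\theta=-2\re\big((z-w)^{-2}dz\wedge dw\big)$.  Isometries act
    transitively on $M$, so it is enough to check the rest at
    $(w,z,t)=(-1,1,0)$.  There $T=\partial_{x_1}$.  With
    $N=\partial_y+i\partial_{x_2}$, the map $d\gamma$ sends
    $\partial_t,\partial_{\bar z},\partial_w$ to $T$, $(T+N)/4$,
    $(T-N)/4$.  So the only component to consider is
    $F_A(T,N)+i\,d_A\Phi(N)$.  It is zero because the Bogomolny
    equation gives
    $F_A(T,\partial_y)=d_A\Phi(\partial_{x_2})$ and
    $F_A(T,\partial_{x_2})=-d_A\Phi(\partial_y)$.
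\end{proof}

Hence $D_{\bar z}$ and $D_w$ define an integrable
$\bar\partial$-operator on the rank two bundle $\cE=\ker D_t$ over
$Z$.  This makes $\cE$ a holomorphic bundle, whose holomorphic
sections are the sections of $\gamma^*E$ annihilated by $D$ along
$\cD$.  The connection induced by $D$ on $\Lambda^2\bbC^2$ is
$d-2m\theta$, so
\begin{equation} \label{eq:det}
    \text{the holomorphic line bundle $\det\cE$ depends only on $m$.}
\end{equation}

The connection on $L$ makes it a holomorphic line bundle, of degree
$-k$ say.  (The integer $k$ is the charge, but its value will not
matter.)  We also write $L_z$ and $L_w$ for the two pull-backs of $L$
to $Q$.  The first is holomorphic.  Let $(\cdot,\cdot)$ be the
Hermitian product, antilinear in its first argument.  We make $L_w$
holomorphic by declaring $(u(w),\cdot)$ to be a holomorphic section of
$L_w^*$ whenever $u$ is a local holomorphic section of $L$.  Thus
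\begin{equation} \label{eq:deg}
    L_z\cong\cO(0,-k),\qquad L_w^*\cong\cO(-k,0).
\end{equation}

The Bogomolny equation and the Bianchi identity give
$d_A^*d_A\Phi=0$, so $\|\Phi\|^2$ is subharmonic and $\|\Phi\|\leq m$.
Therefore the Hermitian matrix $\Theta$ is non-negative, and every
solution of (\ref{eq:scat}) satisfies
\begin{equation} \label{eq:mono}
    \partial_t|\sigma|^2=2(\sigma,\Theta\sigma)\geq0.
\end{equation}

\begin{lemma} \label{th:alpha}
    For each $v\in L_z$ there is a unique $\alpha v\in\cE_{w,z}$ that
    tends to $v$ as $t\to\infty$.  The bundle map $\alpha:L_z\to\cE$
    is holomorphic and injective on each fibre.  For $w$ and $z$ in a
    bounded subset of $\bbC$,
    \begin{equation} \label{eq:short}
        |(\alpha v)(0)-v|\leq C|z-w|^\epsilon|v|.
    \end{equation}
\end{lemma}
\begin{proof}
    By (\ref{eq:mono}) a solution that tends to zero as $t\to\infty$
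    vanishes, which gives uniqueness.  Also by (\ref{eq:mono}), the
    matrix $U(t,\tau)$ taking the value of a solution at time $\tau$
    to its value at time $t$ has norm at most $1$ when $t\leq\tau$.

    Near the boundary $e^{-r}/y$ is smooth and positive.  So on
    bounded sets of the half-space (\ref{eq:asym}) reads
    \begin{equation} \label{eq:half}
        \Phi=\Phi_\infty(\zeta)+O(y^\epsilon),\qquad
        A=A_\infty(\zeta)+O(y^\epsilon),
    \end{equation}
    with the components of $A$ taken in the coframe
    $dx_1,dx_2,dy/y$.  For $t\geq0$, each of $y$, $|\zeta-z|$ and
    $|\partial_t\zeta|$ is at most $|z-w|e^{-t}$, and
    $|\partial_ty|\leq y$.  Regard $v\in L_z\subset\bbC^2$ as a
    constant section along the geodesic.  Since
    $(m+i\Phi_\infty(z))v=0$, we get
    \[ |D_tv|=|A(\partial_t\gamma)v-\Theta v|
       \leq C|z-w|^\epsilon e^{-\epsilon t}|v|,\qquad t\geq0.\]
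    The solutions $\sigma_\tau(t)=U(t,\tau)v$ satisfy
    $\partial_\tau\sigma_\tau(t)=U(t,\tau)(D_tv)|_\tau$.  So as
    $\tau\to\infty$ they converge, locally uniformly in $(w,z,t)$, to
    the solution
    \[ (\alpha v)(t)=v+\int_t^\infty U(t,\tau)(D_tv)|_\tau\,d\tau .\]
    It tends to $v$ and satisfies (\ref{eq:short}).  In particular
    $\alpha$ is injective.

    Now let $v=v(z)$ be a local holomorphic section of $L$, and let
    $X$ be $\partial_{\bar z}$ or $\partial_w$.  By
    Lemma~\ref{th:flat}, $D_X\sigma_\tau$ solves (\ref{eq:scat}).
    Since $\sigma_\tau=v$ on the slice $t=\tau$, its value there is
    \[ D_Xv=Xv+A(d\gamma(X))v-\theta(X)\Theta v.\]
    Both $\theta(X)$ and $(Xy)/y$ are independent of $t$.  Hence by
    (\ref{eq:geod}) and (\ref{eq:half}), as $\tau\to\infty$ this value
    tends to $0$ if $X=\partial_w$, and to
    $\partial_{\bar z}^{A_\infty}v=0$ if $X=\partial_{\bar z}$,
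    locally uniformly on $Z$.  By (\ref{eq:mono}) the value of
    $D_X\sigma_\tau$ at $t=0$ also tends to zero.  Thus
    $\sigma_\tau\to\alpha v$ and $\bar\partial\sigma_\tau\to0$
    locally uniformly as sections of $\cE$.  So
    $\bar\partial(\alpha v)=0$ as a distribution, and $\alpha v$ is
    holomorphic.
\end{proof}

To define $\beta$, reverse the geodesic.  The reversal
$(w,z,t)\mapsto(z,w,-t)$ preserves $\gamma$, changes the sign of
$\theta$, and takes $\cD$ to its conjugate.  For a local holomorphic
frame $u$ of $L$, let $\rho_u$ be the pull-back of $\alpha u$ under the
reversal.  It is nowhere zero, tends to $u(w)$ as $t\to-\infty$, and
is annihilated by $d_A+\Theta\theta$ along $\overline{\cD}$.  Since
$\Theta$ is Hermitian, every section $\sigma$ of $\gamma^*E$ satisfies
\[ X(\rho_u,\sigma)=(\rho_u,D_X\sigma),\qquad X\in\cD.\]
So for $\sigma\in\cE$ the product $(\rho_u,\sigma)$ is independent of
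$t$, and
\[ (u(w),\beta\sigma)=(\rho_u,\sigma)\]
defines a holomorphic bundle map $\beta:\cE\to L_w$, surjective on each
fibre.  (As $t\to-\infty$, $\sigma$ stays bounded by (\ref{eq:mono}),
so this is the map described in the introduction.)

\begin{prop} \label{th:psi}
    The scattering map $\Psi=\beta\alpha$ extends to a holomorphic
    section of $\Hom(L_z,L_w)$ over $Q$ equal to the identity on
    $\Delta$.  It is the only such section.
\end{prop}
\begin{proof}
    Near a point of $\Delta$, which we take to be $(0,0)$, choose a
    holomorphic frame $v$ of $L$.  Then $\Psi$ is represented by the
    function
    \begin{equation} \label{eq:psi}
        \psi=(v(w),\Psi v(z))=(\rho_v,\alpha v)|_{t=0}
        =(v(w),v(z))+O(|z-w|^\epsilon),
    \end{equation}
    where we have applied (\ref{eq:short}) to both factors.  So
    $\Psi$ extends continuously by the identity on $\Delta$.  A line
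    on which $w$ or $z$ is constant meets $\Delta$ in one point, so
    by Riemann's removable singularity theorem $\psi$ is holomorphic
    in each of $\bar w$ and $z$.  Being continuous, it is holomorphic.

    The difference of two such sections is represented by a power
    series $\sum c_{ab}\bar w^az^b$ with $\sum c_{ab}\bar z^az^b\equiv0$.
    Hence all $c_{ab}$ vanish, and the two sections agree on the
    connected manifold $Q$.
\end{proof}

This characterisation of $\Psi$ refers only to $L$, its metric and its
connection, so Theorem~\ref{th:scat} follows.

\section{Factorisation} \label{sec:fact}
Let $(A,\Phi)$ and $(A',\Phi')$ be monopoles of the same mass, with
their boundary values identified so that
$\beta\alpha=\Psi=\beta'\alpha'$.

\begin{prop} \label{th:glue}
    There is a holomorphic bundle map $g:\cE\to\cE'$ over $Z$ with
    \begin{equation} \label{eq:inter}
        g\alpha=\alpha',\qquad \beta'g=\beta.
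    \end{equation}
\end{prop}
\begin{proof}
    By Proposition~\ref{th:psi} the open set
    $V_0=\{\Psi\neq0\}\subset Q$ contains $\Delta$.  On $V_0-\Delta$,
    \[ g_0=\alpha'\Psi^{-1}\beta\]
    solves (\ref{eq:inter}).  Cover $Q-V_0$ by open sets
    $V_j\subset Z$, $j\geq1$, on each of which $\alpha$ has a
    holomorphic left inverse $p_j$ and $\beta'$ has a holomorphic
    right inverse $q_j$.  On $V_j$,
    \[ g_j=\alpha'p_j+q_j\beta-q_j\Psi p_j\]
    solves (\ref{eq:inter}), since
    $g_j\alpha=\alpha'+q_j\Psi-q_j\Psi$ and
    $\beta'g_j=\Psi p_j+\beta-\Psi p_j$.

    Adding a map to a solution of (\ref{eq:inter}) gives another
    solution precisely when that map kills $\alpha(L_z)$ and takes
    values in $\ker\beta'$.  Such maps are the sections of
    \[ \Hom(\cE/\alpha(L_z),\ker\beta')\cong
       \Hom(\det\cE\otimes L_z^*,\ \det\cE'\otimes L_w^*)
       \cong L_z\otimes L_w^*,\]
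    where the determinants cancel by (\ref{eq:det}) because the masses
    are equal.  By (\ref{eq:deg}) this is the restriction to $Z$ of
    $\cO(-k,-k)$.

    For $i\neq j$ the overlap $V_i\cap V_j$ lies in $Z$.  So the
    differences $g_i-g_j$ form a \v{C}ech cocycle with values in
    $\cO(-k,-k)$ for the cover $\{V_j\}_{j\geq0}$ of the whole of $Q$.
    No line bundle on $\bbC\bbP^1$ has both $H^0$ and $H^1$ non-zero,
    so the K\"unneth formula gives
    \[ H^1(Q,\cO(-k,-k))=0.\]
    The first \v{C}ech group of any cover injects into this group.
    Hence $g_i-g_j=n_i-n_j$ for holomorphic sections $n_j$ of
    $\cO(-k,-k)$ over $V_j$.  The maps $g_j-n_j$ on $V_j\cap Z$ patch
    together to give $g$.
\end{proof}

\begin{prop} \label{th:desc}
    If there is a non-zero holomorphic bundle map $g:\cE\to\cE'$ over
    $Z$, then $(A,\Phi)$ and $(A',\Phi')$ are gauge equivalent.
\end{prop}
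\begin{proof}
    Evaluating solutions at each point of their geodesic, we may view
    $g$ as a smooth $2\times2$ matrix function on $M$ with
    $D'_X\circ g=g\circ D_X$ for all $X\in\cD$.  Consider the sphere
    of unit vectors at a point $x\in\bbH^3$, with $z$ as its
    coordinate.  On it $w$ is the antipode of $z$ as seen from $x$, an
    antiholomorphic function of $z$, so the $(0,1)$ vectors of the
    sphere lie in $\cD$.  Also $\gamma$ is constant on it, so $D$ and
    $D'$ both restrict to $d$.  Thus $g$ is holomorphic on the sphere,
    and hence constant.  In other words, $g$ is a function on
    $\bbH^3$.

    The relation $D'_t\circ g=g\circ D_t$ now says that
    \[ (dg+A'g-gA)(T)=i(\Phi'g-g\Phi)\]
    for every unit vector $T$.  Replacing $T$ by $-T$ shows that both
    sides vanish:
    \begin{equation} \label{eq:par}
        dg+A'g-gA=0,\qquad \Phi'g=g\Phi.
    \end{equation}
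    Write $g=h_1+ih_2$, where $h_1$ and $h_2$ take values in the
    algebra of quaternions $\bbR\oplus{\bf su}(2)=\bbR\cdot SU(2)$.
    The coefficients of (\ref{eq:par}) lie in this algebra, so $h_1$
    and $h_2$ both satisfy (\ref{eq:par}).  Being parallel, they have
    constant norm, and one of them is non-zero.  A constant multiple
    of it takes values in $SU(2)$ and is the required gauge
    transformation.
\end{proof}

The map of Proposition~\ref{th:glue} is non-zero because
$g\alpha=\alpha'$.  So Theorem~\ref{th:gauge} is proved, and with it
Corollary~\ref{th:main}.

\section{Conclusion}
We finish with three comments, none of which was used above.

(i) The solutions $s_+$ and $r_+$ of \cite{NorBou} are
$e^{-mt}\alpha v$ and $e^{mt}\rho_u$, for $u(w)$ and $v(z)$ of unit
length.  So the 2-point function of that paper is
\[ \langle P_wP_z\rangle=|\Psi(w,z)|^2=
   \frac{|\psi(\bar w,z)|^2}{\psi(\bar w,w)\,\psi(\bar z,z)},\]
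with $\psi$ as in (\ref{eq:psi}), and its zero set is the spectral
curve.  By Theorem~\ref{th:scat} the boundary value determines the
2-point function.  Conversely, since $\psi(\bar z,z)=|v(z)|^2$, the
curvature of $L$ is
\[ -\partial\bar\partial\ln\psi(\bar z,z)=
   \partial_z\partial_{\bar z}\ln\langle P_wP_z\rangle\,
   dz\wedge d\bar z\]
for any fixed $w$ with $\Psi(w,z)\neq0$, and over a sphere the
curvature determines a $U(1)$ connection up to isomorphism.  This
recovers Theorems 1 and 2 of \cite{NorBou}.  We have not addressed the
finite-dimensional representation of the boundary algebra constructed
there.

(ii) The same formula shows that the curvature of $L$ is real
analytic.  So two monopoles of the same mass are gauge equivalent as
soon as their boundary curvatures agree on a non-empty open subset of
$S^2_\infty$.

(iii) For every $m>0$ there is a spherically symmetric monopole of
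charge one centred at a given point \cite{ChaCon}.  Its boundary
curvature is rotationally invariant with fixed integral, and hence
independent of $m$.  This is why the mass is specified in
Corollary~\ref{th:main}.  For charge $k\geq2$ it need not be, although
to see this we do have to quote the theory of the spectral curve
$\Sigma=\{\Psi=0\}$.  Write $\cO(s,-s)$ for the real powers of
$\cO(1,-1)$ over $Z$.  Then $\cO(2m+k,-2m-k)$ is trivial on $\Sigma$,
and $H^0(\Sigma,\cO(k-2+s,-s))=0$ for $0<s<2m+2$
(\cite{MSiSpe,MNSHyp}, stated in this form in
\cite[Section 2]{NRoSpe}).  Theorem~\ref{th:scat} makes no assumption
on the masses, so monopoles of masses $m'<m$ with the same boundary
value would share $\Sigma$.  Then $\cO(s,-s)$ would be trivial on
$\Sigma$ for $s=2(m-m')$, giving $H^0(\Sigma,\cO(k-2,0))=0$.  This is
false when $k\geq2$.

\end{document}
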